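\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem*{ques*}{Question}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\dbl}{\mathrm{dbl}}
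\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Eccentric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auslander and Goldman proved that a separable algebra over a commutative ring has a separable center, over which it is Azumaya. Ramzi asked whether this remains true in homotopical algebra. We prove that it does over every commutative ring spectrum, with no finiteness or connectivity assumption, and also $T(n)$-locally, $K(n)$-locally and equivariantly.

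In contrast, both halves of the theorem fail in rigid symmetric monoidal stable $\infty$-categories. Using the rigid extensions behind Ramzi's Noshift theorem, we realize every commutative Frobenius algebra over a field as the center of a dualizable separable algebra, and we construct separable algebras with trivial center which are not dualizable. The latter exist in every $\aleph_1$-Nullstellensatzian rigid category.
\end{abstract}

\tableofcontents
\setcounter{secnumdepth}{0}

\section{Introduction}
An algebra is separable if its multiplication has a section as a map of bimodules. Over a commutative ring, the structure of these algebras is described by a theorem of Auslander and Goldman \cite[Theorems 2.1 and 2.3]{AG}: the center of a separable algebra is separable, and the algebra is Azumaya over it. This splits the subject into a commutative part, which is Galois theory, and a central part, which is the theory of the Brauer group.

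Both parts have been carried over to stable homotopy theory, the first in \cite{Rognes,Balmer,NP} among others, and the second in \cite{BRS,Toen,AnGe}. The theorem which joins them has been missing. In his study of separable algebras in symmetric monoidal $\infty$-categories, Ramzi raised the following question \cite{Sep}.

\begin{ques*}
Let $A$ be a separable algebra in a presentably symmetric monoidal stable $\infty$-category. Is its center $Z(A)$ separable? Is $A$ an Azumaya algebra over $Z(A)$?
\end{ques*}

He obtained positive answers under finiteness assumptions on $A$ and restrictions on the base. The difficulty is that the classical proof reduces modulo maximal ideals, and a commutative ring spectrum need not have residue fields. Our first result is that they are not needed.

\begin{thm*}[Theorem~\ref{thm:AG}, Corollary~\ref{cor:examples}]
Let $R$ be a commutative ring spectrum and let $A$ be a separable $R$-algebra. Then $Z(A)$ is a separable commutative $R$-algebra and $A$ is Azumaya over $Z(A)$.

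The same holds when $R$ is a commutative algebra in $T(n)$-local spectra, in $K(n)$-local spectra, in genuine $G$-spectra for a finite group $G$, in the stable module category of a finite group scheme, or in the derived category of a quasi-compact quasi-separated scheme.
\end{thm*}

\begin{rmk*}
Nothing is assumed about the $R$-module underlying $A$. That $A$ is dualizable over its center is part of the conclusion. The same method shows that the center has finite degree in the sense of Balmer (Proposition~\ref{prop:degree}).
\end{rmk*}

\begin{ex*}
Neeman proved that the separable \emph{commutative} algebras in the derived category of a noetherian scheme all come from smashing localizations of separated \'etale schemes \cite{Neeman}. By the theorem, an arbitrary separable algebra there is an Azumaya algebra over one of these.
\end{ex*}

With such a list of examples, one might expect a formal proof which works in any symmetric monoidal category, or at least in any rigid one. Ramzi recently showed that the analogous expectation for chromatic redshift is wrong \cite{Noshift}. His method is to enlarge a category by \emph{rigid extensions}, that is, by fully faithful functors which freely adjoin dualizable objects with prescribed invariants. We use this method to show that there is no formal proof. In fact, the center of a separable algebra can be prescribed.

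\begin{thm*}[Theorem~\ref{thm:centers}, Corollary~\ref{cor:Frobenius}]
Let $k$ be a field and let $F$ be a commutative Frobenius $k$-algebra, for instance $k[t]/t^2$. There is a rigid extension $\Mod_k\to D$ and a dualizable separable algebra in $D$ whose center is $F\otimes\one_D$.
\end{thm*}

The second half of the question also has a negative answer, even when the center is as simple as possible.

\begin{thm*}[Theorem~\ref{thm:central}]
Every nonzero locally rigid $2$-ring admits a rigid extension containing a separable algebra whose center is the unit, and which is not dualizable. In particular, this algebra is not Azumaya.
\end{thm*}

Locally rigid $2$-rings are recalled in Definition~\ref{defn:rigid}; they include $\Sp$ and $\Sp_{T(n)}$. These counterexamples survive along every functor to a nonzero category. They are therefore already present in the ``algebraically closed'' rigid categories of Burklund, Schlank and Yuan \cite{BSY}.

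\begin{cor*}[Theorem~\ref{thm:NS}]
The Auslander--Goldman theorem fails in every $\aleph_1$-Nullstellensatzian rigid $2$-ring.
\end{cor*}

\subsection*{Proof strategy}
The key idea of \cite{Noshift} is to describe a universal rigid category by cobordisms, to isolate the part of it which is visible from the base, and to specialize that part at will. Full faithfulness is stable under base change, so nothing collapses in the process. Proposition~\ref{prop:extension} is the form of this principle that we need.

We apply it twice. First, we take open-closed surfaces in which every free boundary circle is filled by a disc. In this category the interval is a separable algebra and the circle is its center. The circles span the usual $2$-dimensional cobordism category, which can be specialized to any Frobenius algebra.

Second, we spread the algebra of $2\times2$ matrices over a sequence of dualizable objects, in such a way that every operation moves forward in the sequence. This prevents operations from being traced. As a result, the scalar which computes the inverse of the dimension can be specialized to $0$, and the colimit of the sequence is a matrix algebra ``of infinite dimension''.

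The surfaces also suggest what is special about ring spectra. Multiply $n$ copies of the separability idempotent in a nested fashion, and permute their second factors. The trivial permutation gives a planar surface, which represents $\id_A$. Any other permutation gives a surface of positive genus, and we show that the corresponding endomorphism of $A$ has finite rank over the center (Lemma~\ref{lm:crossing}). It is therefore enough to find one linear relation between permutations in which the trivial one has coefficient $1$. We prove that the objects whose tensor powers satisfy such a relation form a thick subcategory (Proposition~\ref{prop:thick}). Over a ring spectrum this includes all perfect modules, and the separability idempotent factors through one of them.

\subsection*{Relation to other work}
The question, and the comparison between separable algebras in a category and in its homotopy category, come from \cite{Sep}, which is the closest earlier work. Rigid extensions, their stability under base change and their use in Nullstellensatzian categories come from \cite{Noshift}. Free rigid categories were also used to produce counterexamples in \cite{BHR}.

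Our category of surfaces is a quotient of the open-closed cobordism category of \cite{LP}, and the relation we impose is the one behind the state sums of \cite{FHK}. The algebra of infinite dimension is modelled on the behaviour of $N\times N$ matrices as $N\to\infty$.

Rationally, the objects satisfying a relation between permutations are the Schur-finite ones. Their stability under extensions is due to Guletski\u{\i} and Mazza \cite{Gul,Mazza}, and was recently used by Hyslop \cite{Hyslop}. For abelian tensor categories in any characteristic, the relation with moderate growth appears in \cite{CEO}. We need a version with integer coefficients, for which we borrow the counting argument of Regev and Latyshev \cite{Regev,Latyshev}. That polynomial identities can force an algebra to be Azumaya is familiar from the theorem of Artin \cite{Artin}, although our identities concern the underlying object and not the multiplication.

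\subsection*{Sectionwise outline}
Section~\ref{section:prelim} contains preliminaries on separable algebras and on rigid extensions.

Section~\ref{section:extensions} contains the two constructions of counterexamples.

Section~\ref{section:NS} draws the consequences for Nullstellensatzian rigid categories.

Finally, Section~\ref{section:rings} proves the Auslander--Goldman theorem for ring spectra and the other examples above. It only depends on Section~\ref{section:sep}.

\subsection*{Conventions}
We use the language of \cite{HA}. From now on ``category'' means $\infty$-category, and we say ``$1$-category'' otherwise.
\begin{enumerate}
\item As in \cite{Noshift}, a \emph{$2$-ring} is a presentably symmetric monoidal stable category. Maps of $2$-rings are symmetric monoidal and preserve colimits. We write $\one$ for the unit, $C^\dbl$ for the dualizable objects and $\ho(C)$ for the homotopy category.
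\item In an additive symmetric monoidal $1$-category, the tensor product is additive in each variable.
\item In a symmetric monoidal $1$-category we describe morphisms by formulas. A formula in which every variable occurs exactly once denotes the composite of the relevant structure maps with the evident symmetry. A morphism $\one\to A\otimes A$ is written $x\otimes y$, as if a summation were implicit, and similarly with more factors. Independent copies of it are distinguished by primes or subscripts.
\end{enumerate}

\setcounter{secnumdepth}{3}
\section{Preliminaries}\label{section:prelim}
\subsection{Separable algebras}\label{section:sep}
In this section, we recall separable algebras and their centers, and explain why we can work in homotopy categories.

\begin{defn}
An algebra $A$ in a symmetric monoidal $1$-category is \emph{separable} if there is a morphism $e=x\otimes y:\one\to A\otimes A$, called a separability idempotent, such that
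\begin{align}
ax\otimes y&=x\otimes ya, \tag{S1}\label{S1}\\
xy&=1. \tag{S2}\label{S2}
\end{align}
Equivalently, the multiplication has a bimodule section, namely $a\mapsto ax\otimes y$. A separable algebra in a $2$-ring $C$ is a separable algebra in $\ho(C)$.
\end{defn}

\begin{nota}
Given $e$, we let $p:A\to A$ be the morphism $p(a)=xay$.
\end{nota}

A morphism $z:T\to A$ is \emph{central} if $za=az$ as morphisms $T\otimes A\to A$.

\begin{lm}\label{lm:center}
The morphism $p$ is central and idempotent. If $z$ is central, then $p(z)=z$ and $p(za)=zp(a)$.
\end{lm}
\begin{proof}
By \eqref{S1} we have $bp(a)=bxay=xayb=p(a)b$. If $z$ is central, then $p(za)=xzay=zp(a)$. Taking $a=1$ and using \eqref{S2} gives $p(z)=z$. In particular $p\circ p=p$.
\end{proof}

\begin{defn}
If the idempotent $p$ splits, its image is called the \emph{center} of $A$ and is denoted by $Z(A)$.
\end{defn}

By Lemma~\ref{lm:center}, $Z(A)$ represents central morphisms to $A$. It is thus a commutative subalgebra which does not depend on $e$. Being the image of $p$, it is preserved by all symmetric monoidal functors. Idempotents split in the homotopy category of a $2$-ring, so centers exist there.

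Let $\cA$ be an idempotent complete additive symmetric monoidal $1$-category, and let $Z$ be a separable commutative algebra in $\cA$. Then $\Mod_Z(\cA)$ is again such a category: $M\otimes_ZN$ is the retract of $M\otimes N$ cut out by the separability idempotent of $Z$, see \cite[\S1]{Balmer}.

\begin{defn}
An algebra $A$ in $\Mod_Z(\cA)$ is \emph{Azumaya} over $Z$ if it is dualizable, the functor $A\otimes_Z-$ is conservative, and the morphism
$$A\otimes_ZA\op\to\hom_Z(A,A),\qquad b\otimes c\mapsto(a\mapsto bac)$$
is an isomorphism.
\end{defn}

The following is not used in our proofs. It shows that our statements agree with their coherent versions.

\begin{recoll}[\cite{Sep}]\label{recoll:lift}
Let $C$ be a $2$-ring. Every separable algebra in $\ho(C)$ lifts to an associative algebra in $C$, uniquely up to equivalence, and the multiplication of the lift has a bimodule section. Every separable commutative algebra $Z$ in $\ho(C)$ lifts uniquely to $\CAlg(C)$, and there is a symmetric monoidal equivalence $\ho(\Mod_Z(C))\simeq\Mod_Z(\ho(C))$.
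\end{recoll}

\begin{rmk}
The bimodule section exhibits the derived center $\hom_{A\otimes A\op}(A,A)$ as the retract of $A$ cut out by $p$, so it agrees with $Z(A)$. Moreover, the conditions defining an Azumaya algebra can be checked in the homotopy category. Thus, if $Z(A)$ is separable and $A$ is Azumaya over it in the above sense, then $A$ lifts to an Azumaya algebra in $\Mod_{Z(A)}(C)$. For ring spectra, this is the notion studied in \cite{BRS,AnGe}.
\end{rmk}

\subsection{Rigid extensions}
We now recall the framework of \cite[\S1.1]{Noshift}.

\begin{defn}\label{defn:rigid}
A $2$-ring is \emph{locally rigid} if it is compactly generated and its compact objects are dualizable. It is \emph{rigid} if moreover $\one$ is compact. A \emph{rigid extension} is a fully faithful map of locally rigid $2$-rings which preserves compact objects.
\end{defn}

A rigid extension of a rigid $2$-ring is rigid. The next statement follows from the base change results of \cite[\S1.1]{Noshift}. We include a proof, as all our counterexamples rest on it.

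\begin{prop}\label{prop:extension}
Let $\cT_0\to\cT$ be a fully faithful symmetric monoidal functor between small $1$-categories in which all objects are dualizable. Let $C$ be a locally rigid $2$-ring and let $\Phi:\cT_0\to C$ be a symmetric monoidal functor.

There is an initial commutative $C$-algebra $D$ equipped with a symmetric monoidal extension of $\cT_0\to C\to D$ to $\cT$. The map $C\to D$ is a rigid extension.
\end{prop}
\begin{proof}
Let $C[\cT]=\Fun(\cT\op,C)$, with the Day convolution. This commutative $C$-algebra corepresents symmetric monoidal functors out of $\cT$. It is generated by the objects $c\otimes t$, with $c\in C$ compact and $t\in\cT$. These are dualizable, and they are compact because evaluation at $t$ preserves colimits. Hence $C[\cT]$ is locally rigid, and so is $B=C[\cT_0]$.

We have maps of commutative $C$-algebras $i:B\to C[\cT]$ and $q:B\to C$, the second one induced by $\Phi$. The first is a left Kan extension along a fully faithful functor, so it is fully faithful. Both preserve compact objects: for $q$, note that $c\otimes\Phi(t)$ is compact since $\Phi(t)$ is dualizable. The pushout
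$$D=C[\cT]\otimes_BC$$
has the required universal property.

The right adjoints of $i$ and $q$ preserve colimits. They are also $B$-linear, since the projection formula holds for dualizable objects and these generate $B$ under colimits. Both adjunctions are thus adjunctions of $B$-modules, and they are preserved by base change.

Applied to $i$, this shows that $C\to D$ is fully faithful with a colimit-preserving right adjoint, so that it preserves compact objects. Applied to $q$, it shows that $C[\cT]\to D$ preserves compact objects. The image of this last functor generates $D$, because $q$ is essentially surjective. Hence $D$ is generated by compact dualizable objects, and it is locally rigid.
\end{proof}

\section{Separable algebras in rigid extensions}\label{section:extensions}
The goal of this section is to prove the two theorems below. We write $\Cob_2$ for the $1$-category of closed oriented $1$-manifolds and diffeomorphism classes of oriented cobordisms. The circle $S^1$ is a commutative algebra in it.

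\begin{thm}\label{thm:centers}
Let $C$ be a locally rigid $2$-ring and let $\Phi:\Cob_2\to C$ be a symmetric monoidal functor. There is a rigid extension $C\to D$ and a dualizable separable algebra $A$ in $D$ such that $Z(A)$ is isomorphic, as an algebra, to the image of $\Phi(S^1)$.
\end{thm}

\begin{thm}\label{thm:central}
Let $C$ be a locally rigid $2$-ring. There is a rigid extension $C\to D$ and a separable algebra $A$ in $D$ with $Z(A)\cong\one_D$, whose image under any map from $D$ to a nonzero $2$-ring is not dualizable.
\end{thm}

If $C$ is nonzero then so is $D$, and Theorem~\ref{thm:central} answers the second half of the question. We deduce the answer to the first half before giving the proofs.

\begin{cor}\label{cor:Frobenius}
Let $F$ be a commutative Frobenius algebra over a field $k$. There is a rigid extension $\Mod_k\to D$ and a dualizable separable algebra in $D$ with center $F\otimes\one_D$. If $F=k[t]/t^2$, this center is not separable.
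\end{cor}
\begin{proof}
By \cite{Abrams}, $F$ is the value on $S^1$ of a symmetric monoidal functor from $\Cob_2$ to finite dimensional vector spaces, which form a symmetric monoidal subcategory of $\Mod_k$. We apply Theorem~\ref{thm:centers}. By full faithfulness, $F\otimes\one_D$ is separable only if $F$ is a separable $k$-algebra, and $k[t]/t^2$ is not.
\end{proof}

\subsection{Surfaces without windows}
Recall the open-closed cobordism category \cite{LP}. Its objects are finite disjoint unions of intervals and circles. Its morphisms are diffeomorphism classes of compact oriented surfaces with corners, whose boundary consists of the source, the target, and a remaining \emph{free} part. A \emph{window} is a boundary circle which is entirely free.

\begin{cons}
Let $\cS$ be the $1$-category with the same objects, whose morphisms are the classes of surfaces without windows. To compose two morphisms, we glue them and fill every window of the result with a disc. Windows are disjoint from the source and the target, so filling them commutes with all later gluings. Hence $\cS$ is a symmetric monoidal $1$-category, and filling windows is a symmetric monoidal functor from the open-closed cobordism category to $\cS$. In particular all objects of $\cS$ are dualizable.
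\end{cons}

\begin{lm}\label{lm:closed}
The functor $\Cob_2\to\cS$ is fully faithful.
\end{lm}
\begin{proof}
If the source and the target are closed, every component of the free boundary is a window. So a morphism of $\cS$ between closed manifolds has no free boundary.
\end{proof}

\begin{lm}\label{lm:interval}
The interval $I$ is a separable algebra in $\cS$, and its center is $S^1$.
\end{lm}
\begin{proof}
The unit and the multiplication of $I$ are discs. Let $e$ be the disc with two outgoing intervals. Both sides of \eqref{S1} are the disc with one incoming and two outgoing intervals, in the same cyclic order; this is the Frobenius relation of \cite{LP}. The composite $xy$ is an annulus. One of its boundary circles contains the outgoing interval and the other is a window. Filling it gives the unit, which proves \eqref{S2}.

Let $\iota:S^1\to I$ be the annulus with one incoming circle and one outgoing interval. It is a map of algebras \cite{LP}. Let $\pi:I\to S^1$ be the annulus read in the other direction. Then $\pi\iota$ is a cylinder with one window, so $\pi\iota=\id$ in $\cS$. The composite $\iota\pi$ is an annulus with the incoming and the outgoing interval on different boundary circles.

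The morphism $p(a)=xay$ is obtained from the disc representing the threefold product by attaching a band to the first and third inputs. It is an annulus in which the band separates the second input from the output. Hence $p=\iota\pi$, and its image is $S^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
By Lemma~\ref{lm:closed}, we may apply Proposition~\ref{prop:extension} to $\Cob_2\to\cS$. Let $A$ be the image of $I$ in $D$. Dualizability, separability and centers are preserved by symmetric monoidal functors, so we conclude by Lemma~\ref{lm:interval}.
\end{proof}

\subsection{An algebra of infinite dimension}
We begin by isolating the obstruction to dualizability.

\begin{defn}\label{defn:matrix}
An algebra \emph{of matrix type} in a symmetric monoidal $1$-category is an algebra $A$ with a separability idempotent $x\otimes y$ and a morphism $\varepsilon:A\to\one$ such that
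$$x\otimes y=y\otimes x,\qquad xay=\varepsilon(a)1,\qquad\varepsilon(1)=1.$$
We put $h(A)=\varepsilon(x)\varepsilon(y)\in\End(\one)$.
\end{defn}

The last two equations split the idempotent $p$, so the center of such an algebra is $\one$. The basic example is $M=M_2(\mathbb C)$ with
$$e=\frac12\sum_{i,j}E_{ij}\otimes E_{ji}=\frac14\sum_g g\otimes g^{-1},\qquad\varepsilon=\frac12\mathrm{tr},$$
where $g$ runs over the identity and the three Pauli matrices. Here $h(M)=1/4$. This is an instance of the following.

\begin{lm}\label{lm:dimension}
If $A$ is of matrix type and dualizable, then $h(A)\cdot\dim(A)=1$.
\end{lm}
\begin{proof}
Let $T:A\to\one$ be the trace of right multiplication, that is, the partial trace over $b$ of $b\otimes a\mapsto ba$. We have $T(1)=\dim(A)$, and $T(ab)=T(ba)$ by cyclicity of the trace. Since $yx=xy=1$,
$$T(a)=T(ayx)=T(xay)=\varepsilon(a)\dim(A).$$
Exchanging the two factors in \eqref{S1} and using $x\otimes y=y\otimes x$ gives $xb\otimes y=x\otimes by$. Take the partial trace which joins the second output to the input $b$. The left side gives $xy=1$, and the right side gives $xT(y)=x\varepsilon(y)\dim(A)$. Applying $\varepsilon$ proves the claim.
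\end{proof}

It thus suffices to construct an algebra of matrix type with $h=0$. The rigid category we use to do so cannot contain the algebra itself, so it will contain approximations to it.

\begin{cons}
Consider five operations on $M$: the identity $M\to M$, the multiplication, the unit, $e$ and $\varepsilon$. A \emph{diagram} is a finite directed graph, possibly with open ends, with the following data.
\begin{enumerate}
\item Each vertex is labelled by one of the five operations. Its incoming and outgoing edges are identified with the inputs and the outputs of this operation.
\item Each edge has a \emph{level} in $\mathbb N$. At each vertex, every outgoing edge has strictly larger level than every incoming edge.
\end{enumerate}
We allow edges with two open ends, which we call \emph{bare}, but no loops without vertices. By (2), a diagram has no directed cycle.

Diagrams up to isomorphism are the morphisms of a symmetric monoidal $1$-category, as in the usual string calculus \cite{Selinger}. Its objects are the finite words in symbols $X_n$ and $X_n^\vee$, $n\in\mathbb N$, which record the level and the direction of the open ends. Composition is given by gluing and then discarding the loops without vertices. Bare edges exhibit $X_n^\vee$ as a dual of $X_n$.

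A diagram $\Gamma$ has a value $\val(\Gamma)$, obtained by placing $M$ on every edge and contracting the tensors at the vertices. It is a linear map between tensor products of copies of $M$ and $M^\vee$. If $\ell$ loops are discarded in forming $\Gamma'\circ\Gamma$, then
$$\val(\Gamma')\circ\val(\Gamma)=4^\ell\,\val(\Gamma'\circ\Gamma).$$
Call two parallel diagrams equivalent if they have the same bare edges and the same value. Both $\ell$ and the bare edges of $\Gamma'\circ\Gamma$ are determined by the bare edges of $\Gamma$ and $\Gamma'$. Hence this relation is compatible with composition, and it is clearly compatible with tensor products. We let $\cG$ be the quotient. It is a countable symmetric monoidal $1$-category in which all objects are dualizable.
\end{cons}

Let $E=\End_{\cG}(\one)$. A closed diagram has no bare edges, so $\val$ identifies $E$ with a submonoid of $(\mathbb C,\times)$. The levels were introduced for the sake of the next lemma.

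\begin{lm}\label{lm:bound}
Every $\Gamma\in E$ satisfies $|\val(\Gamma)|\leq1$.
\end{lm}
\begin{proof}
Expand each vertex labelled $e$ as the average of the four tensors $g\otimes g^{-1}$. Then $\val(\Gamma)$ is an average over the choices of one $g$ at each such vertex. Fix a choice. As $\Gamma$ has no directed cycle, we can evaluate its vertices one after the other, each after those which feed into it. This assigns a unitary matrix to every edge. The contribution of our choice is the product of the normalized traces of the matrices entering the vertices labelled $\varepsilon$. It has absolute value at most $1$.
\end{proof}

\begin{lm}\label{lm:ind}
The symmetric monoidal $1$-category $\Ind(\cG)$ contains an algebra $A$ of matrix type for which $h(A)\in E$ has value $1/4$.
\end{lm}
\begin{proof}
The vertices labelled by the identity give a sequence $X_0\to X_1\to\cdots$ in $\cG$. Let $A$ be its colimit, so that $A^{\otimes m}$ is the colimit of the $X_n^{\otimes m}$. The other vertices give morphisms
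$$X_n\otimes X_n\to X_{n+1},\qquad\one\to X_0,\qquad\one\to X_0\otimes X_0,\qquad X_n\to\one.$$
We must check that they are compatible with the transition maps, and that the resulting morphisms satisfy the axioms of an algebra, \eqref{S1}, \eqref{S2} and the equations of Definition~\ref{defn:matrix}.

Each of these follows from equalities between two diagrams $X_n^{\otimes m}\to X_N^{\otimes m'}$, where we may take $N$ much larger than $n$. These diagrams have no bare edges. They have the same value, because the corresponding identity holds in $M$. Hence they are equal in $\cG$. Finally, $\val(h(A))=h(M)=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Define $\chi:E\to\{0,1\}$ by $\chi(\Gamma)=1$ if $|\val(\Gamma)|=1$, and $\chi(\Gamma)=0$ otherwise. By Lemma~\ref{lm:bound}, this is a map of multiplicative monoids. In the spherical monoid algebra $\Sph[\{0,1\}]$ the class $[0]$ is idempotent, and inverting $1-[0]$ gives $\Sph$. We obtain a map of commutative ring spectra $\Sph[E]\to\Sph$ which sends $[\Gamma]$ to $\chi(\Gamma)\in\pi_0\Sph$.

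Let $\cG_0\subset\cG$ be the full subcategory on the unit. The map above defines a symmetric monoidal functor $\cG_0\to\Sp\to C$. Proposition~\ref{prop:extension} provides a rigid extension $C\to D$ and a symmetric monoidal functor $\cG\to D$ which sends $\Gamma\in E$ to $\chi(\Gamma)$. Extend it by filtered colimits to a symmetric monoidal functor $\Ind(\cG)\to D$.

The image of the algebra from Lemma~\ref{lm:ind} is of matrix type and has $h=0$. In particular it is separable, with center $\one_D$. Its image in any $2$-ring $D'$ under $D$ has the same properties. If that image is dualizable, then $0=1$ in $\pi_0\End(\one_{D'})$ by Lemma~\ref{lm:dimension}, and $D'=0$.
\end{proof}

\section{Nullstellensatzian rigid categories}\label{section:NS}
In this section, we show that sufficiently closed rigid categories need no extension in order to contain the above algebras.

\begin{defn}[\cite{BSY}, {\cite[\S3]{Noshift}}]
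A nonzero rigid $2$-ring $C$ is \emph{$\aleph_1$-Nullstellensatzian} if every nonzero $\aleph_1$-compact object in the category of rigid $2$-rings under $C$ admits a map to $C$ in that category.
\end{defn}

Every nonzero rigid $2$-ring maps to such a category \cite[\S3.2]{Noshift}.

\begin{thm}\label{thm:NS}
Let $C$ be an $\aleph_1$-Nullstellensatzian rigid $2$-ring.
\begin{enumerate}
\item There is a separable algebra in $C$ with center $\one_C$ which is not dualizable.
\item For every symmetric monoidal functor $\Phi:\Cob_2\to C$, there is a dualizable separable algebra in $C$ with center $\Phi(S^1)$.
\end{enumerate}
\end{thm}

We only need to control the size of our extensions.

\begin{lm}\label{lm:compact}
In Proposition~\ref{prop:extension}, suppose that $C$ is rigid and that $\cT$ is essentially countable. Then $D$ is $\aleph_1$-compact among rigid $2$-rings under $C$.
\end{lm}
\begin{proof}
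For a rigid $2$-ring $D'$ under $C$, the space of maps $D\to D'$ under $C$ is the fiber of
$$\Map^\otimes(\cT,(D')^\dbl)\to\Map^\otimes(\cT_0,(D')^\dbl)$$
over the functor induced by $\Phi$. On rigid $2$-rings, dualizable and compact objects agree, so $(-)^\dbl$ preserves filtered colimits. A countable symmetric monoidal $1$-category is $\aleph_1$-compact as a symmetric monoidal category, as one sees from its bar resolution. Hence this fiber commutes with $\aleph_1$-filtered colimits in $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
The categories $\cG$ and $\cS$ are essentially countable. The extensions $C\to D$ from Theorems~\ref{thm:central} and~\ref{thm:centers} are therefore $\aleph_1$-compact, and they are nonzero by full faithfulness. So they admit retractions $D\to C$. The images of the algebras $A$ under these retractions have the stated properties.
\end{proof}

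\section{Ring spectra and identities}\label{section:rings}
In this section, we prove the Auslander--Goldman theorem for ring spectra. We first name the property which distinguishes them from the categories of Section~\ref{section:extensions}.

A permutation $\sigma\in\Sigma_n$ acts on $X^{\otimes n}$ by $y_1\otimes\dots\otimes y_n\mapsto y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(n)}$. In an additive category this extends to a right action of $\Z[\Sigma_n]$.

\begin{defn}
Let $X$ be an object of an additive symmetric monoidal $1$-category. An \emph{identity} of degree $n\geq1$ for $X$ is an element $r=\sum_\sigma c_\sigma\sigma\in\Z[\Sigma_n]$ with $c_{\id}=1$ which acts as zero on $X^{\otimes n}$. We call $X$ \emph{moderate} if it has an identity.

A $2$-ring $C$ is \emph{moderate} if it is generated by compact objects which are moderate in $\ho(C)$, and if it has a compact object $M$ such that $M\otimes-$ is conservative.
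\end{defn}

The last condition is automatic when the unit is compact.

\begin{thm}\label{thm:AG}
Let $A$ be a separable algebra in a moderate $2$-ring. Then $Z(A)$ is separable, and $A$ is Azumaya over $Z(A)$.
\end{thm}

The following will be used both in the proof and to produce examples.

\begin{prop}\label{prop:thick}
In any $2$-ring, the moderate objects form a thick subcategory which contains the unit.
\end{prop}

Granting these two results, we obtain the statement from the introduction.

\begin{cor}\label{cor:examples}
Let $C$ be one of the following $2$-rings:
\begin{enumerate}
\item $\Sp$, $\Sp_{T(n)}$ or $\Sp_{K(n)}$;
\item genuine $G$-spectra, for a finite group $G$;
\item the stable module category of a finite group scheme over a field;
\item $D_{\mathrm{qc}}(Y)$, for a quasi-compact quasi-separated scheme $Y$.
\end{enumerate}
For every $R\in\CAlg(C)$, the $2$-ring $\Mod_R(C)$ is moderate. Hence every separable $R$-algebra has a separable center and is Azumaya over it.
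\end{cor}
\begin{proof}
The functor $R\otimes-$ preserves moderate objects and compact objects, and its image generates. If $M\otimes-$ is conservative on $C$, then so is $(R\otimes M)\otimes_R-$ on $\Mod_R(C)$. It therefore suffices to show that $C$ is moderate.

(1) The category $\Sp$ is generated by its compact unit. In the two other cases, let $M$ be the localization of a finite spectrum of type $n$. It is a compact generator, $M\otimes-$ is conservative, and $M$ is moderate by Proposition~\ref{prop:thick}.

In the remaining cases the unit is compact, so we only have to find moderate compact generators.

(2) We take the objects $\Sigma^\infty_+S$, for $S$ a finite $G$-set. Let $n>|S|$. On each $G$-orbit of $S^n$ there are two coordinates which agree. The terms of $\sum_\sigma\mathrm{sgn}(\sigma)\sigma$ thus cancel in pairs on that orbit, and this element is an identity.

(3) The same element is an identity for any representation of dimension less than $n$.

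(4) Let $P$ be a perfect complex. By quasi-compactness, there is a finite sum $W$ of shifts of $\Z$ such that every fiber $P\otimes k(y)$ is a retract of $W\otimes k(y)$. Let $r$ be an identity for $W$ in $\Mod_\Z$, of degree $d$. The endomorphism $r$ of $P^{\otimes d}$ vanishes at all residue fields. By Thomason's tensor nilpotence theorem \cite[Theorem 3.6]{Thomason}, a map of perfect complexes with this property has a vanishing tensor power. Hence $r^{\otimes N}\in\Z[\Sigma_{dN}]$ is an identity for $P$ when $N$ is large.
\end{proof}

\subsection{Moderate objects}
In this section, we prove Proposition~\ref{prop:thick}. The first two lemmas take place in an additive symmetric monoidal $1$-category.

\begin{nota}
We let $g_n(X)$ be the minimal number of generators of the image of $\Z[\Sigma_n]\to\End(X^{\otimes n})$, as an abelian group.
\end{nota}

The first implication below is the argument of \cite{Regev,Latyshev}.

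\begin{lm}\label{lm:growth}
The following are equivalent:
\begin{enumerate}
\item $X$ is moderate;
\item there is a $c\geq1$ such that $g_n(X)\leq c^n$ for all $n$;
\item $g_n(X)<n!$ for some $n\geq1$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $r$ be an identity of degree $d$. Suppose that the sequence $\sigma(1),\dots,\sigma(n)$ has a decreasing subsequence of length $d$. Composing the action of $\sigma$ with that of $r$ on the corresponding $d$ positions gives zero. This expresses the action of $\sigma$ as an integral combination of permutations in which these $d$ entries are rearranged, and all of them are lexicographically smaller than $\sigma$.

So the image of $\Z[\Sigma_n]$ is generated by the permutations with no decreasing subsequence of length $d$. Given one, label each entry by the length of the longest decreasing subsequence which ends there. Entries with the same label are increasing. The permutation is thus determined by the labels of the positions and the labels of the values. This gives $g_n(X)\leq d^{2n}$, so (1) implies (2). It is clear that (2) implies (3).

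Assume (3), and let $J\subset\Z[\Sigma_n]$ be the annihilator of $X^{\otimes n}$. The coefficients $c_{\id}$ of the elements of $J$ form an ideal $m\Z$, with $m\geq0$. Since $J$ is stable under multiplication by permutations, $J\subset m\Z[\Sigma_n]$. So $\Z[\Sigma_n]/J$ surjects onto $(\Z/m)^{n!}$, which forces $m=1$. This proves (1).
\end{proof}

\begin{lm}\label{lm:sums}
Moderate objects are closed under retracts, finite direct sums and tensor products.
\end{lm}
\begin{proof}
An identity for $X$ is one for each retract of $X$. Let $X,X'$ be moderate, and choose a constant $c$ as in Lemma~\ref{lm:growth} for both. Recall that if an abelian group is generated by $N$ elements, so are its subgroups.

A permutation acts diagonally on $(X\otimes X')^{\otimes n}\cong X^{\otimes n}\otimes X'^{\otimes n}$, so $g_n(X\otimes X')\leq c^{2n}$.

Using shuffles, write $(X\oplus X')^{\otimes n}$ as the sum over $k$ of $\binom nk$ copies of $X^{\otimes k}\otimes X'^{\otimes(n-k)}$. A permutation preserves $k$, and its matrix entries are either zero or of the form $\sigma\otimes\sigma'$ with $\sigma\in\Sigma_k$ and $\sigma'\in\Sigma_{n-k}$. Hence
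$$g_n(X\oplus X')\leq\sum_k\binom nk^2c^kc^{n-k}\leq(4c)^n.$$
We conclude by Lemma~\ref{lm:growth}.
\end{proof}

For extensions, we cannot simply raise an identity to a power, since this changes the coefficient of the trivial permutation. We use a grid instead.

\begin{lm}\label{lm:cofiber}
Let $X\to Y\to X'$ be a cofiber sequence in a $2$-ring $C$. If $X\oplus X'$ has an identity of degree $d$, then $Y$ has an identity of degree $d^{d+1}$.
\end{lm}
\begin{proof}
We use filtered objects $N=(\cdots\to N_i\to N_{i+1}\to\cdots)$ of $C$, with the Day convolution. Put $N(s)_i=N_{i-s}$, so that $N(s)\simeq N\otimes\one(s)$, and let $\tau:N(1)\to N$ be given by the transition maps. The colimit and the associated graded are symmetric monoidal functors, and the cofiber $N/\tau$ is naturally $\gr(N)$ with zero transition maps; see \cite[\S3.2]{Rotation}.

Say that an endomorphism of $N$ \emph{drops by $s$} if it factors up to homotopy through $\tau^s:N(s)\to N$. Drops add up under composition and under tensor products. If $\gr(f)$ is null, then the composite of $f$ with $N\to N/\tau$ is null, so $f$ drops by $1$.

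Filter $Y$ by $Y_i=0$ for $i<0$, $Y_0=X$, and $Y_i=Y$ for $i\geq1$. The associated graded consists of $X$ in degree $0$ and $X'$ in degree $1$. Let $r$ be an identity of degree $d$ for $X\oplus X'$. It acts as zero on each graded piece of $Y_\bullet^{\otimes d}$, as these are equivariant summands of $(X\oplus X')^{\otimes d}$. So its action on $Y_\bullet^{\otimes d}$ drops by $1$.

Let $n=d^{d+1}$, and index the factors of $N=Y_\bullet^{\otimes n}$ by the grid $\{1,\dots,d\}^{d+1}$. For $1\leq k\leq d+1$, the grid is the disjoint union of $d^d$ lines in the $k$th direction. Let $r_k\in\Z[\Sigma_n]$ be the product of one copy of $r$ for each of these lines. Its action on $N$ drops by $d^d$. So the action of
$$\rho=r_1r_2\cdots r_{d+1}$$
drops by $(d+1)d^d>n$. Now $N_i=0$ for $i<0$, and $N_n$ is equivalent to the colimit $Y^{\otimes n}$. Hence $\rho$ acts as zero on $Y^{\otimes n}$.

It remains to compute the coefficient of the trivial permutation in $\rho$. Suppose that $\sigma_1\cdots\sigma_{d+1}=\id$, where $\sigma_k$ occurs in $r_k$ and thus only changes the $k$th coordinate. Follow a point of the grid through this product. Its $k$th coordinate can only change at the factor $\sigma_k$, and it is unchanged at the end. So the point never moves, and every $\sigma_k$ is trivial. The coefficient is therefore the product of those of the $r_k$, which is $1$.
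\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
The unit has the identity $\id-(12)$, and $\Sigma^{\pm1}\one$ has the identity $\id+(12)$. By Lemma~\ref{lm:sums}, moderate objects are closed under shifts, sums and retracts. By Lemma~\ref{lm:cofiber}, they are then closed under extensions.
\end{proof}

\subsection{Endomorphisms of finite rank}
In this section, $A$ is a separable algebra in an idempotent complete additive symmetric monoidal $1$-category $\cA$. We fix $e=x\otimes y$ and write $Z=Z(A)$.

\begin{defn}
An endomorphism $\varphi$ of $A$ has \emph{finite rank} if there is a morphism $u\otimes v\otimes w:\one\to A^{\otimes3}$ such that
$$\varphi(a)=u\,p(vaw).$$
\end{defn}

These endomorphisms form a subgroup of $\End(A)$. They are $Z$-linear by Lemma~\ref{lm:center}.

\begin{prop}\label{prop:criterion}
If some automorphism of the object $A$ has finite rank, then $Z$ is separable and $A$ is Azumaya over $Z$.
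\end{prop}
\begin{proof}
Suppose that $\varphi(a)=u\,p(vaw)$ is invertible. Its inverse is $Z$-linear, so $a=\varphi^{-1}(u)\,p(vaw)$. After replacing $u$ by $\varphi^{-1}(u)$, we may assume that
\begin{equation}\label{eq:basis}
a=u\,p(vaw).
\end{equation}

We first show that $Z$ is separable. View $p$ as a morphism $A\to Z$, take two copies of $u\otimes v\otimes w$, and consider
$$f=p(uu')\,p(vxw)\otimes p(v'yw'):\one\to Z\otimes Z.$$
For $z$ in $Z$, multiplying the first factor of $f$ by $z$ amounts to replacing $x$ by $zx$. Multiplying the second factor by $z$ amounts to replacing $y$ by $yz$. So \eqref{S1} for $e$ implies \eqref{S1} for $f$. By $Z$-linearity of $p$ and \eqref{eq:basis}, the product of the two factors of $f$ is
$$p\big(u\,p(vxw)\cdot u'\,p(v'yw')\big)=p(xy)=1.$$
Thus $f$ is a separability idempotent.

We now regard $A$ as an algebra in $\Mod_Z(\cA)$. The images of $e$ and of $u\otimes v\otimes w$ in the tensor powers of $A$ over $Z$ still satisfy \eqref{S1}, \eqref{S2} and \eqref{eq:basis}. We may therefore assume that $Z=\one$. Then $p:A\to\one$ is a retraction of the unit, so $A\otimes-$ is conservative.

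Equation \eqref{eq:basis} is one of the two triangle identities for the copairing $u\otimes(v\otimes w):\one\to A\otimes A^{\otimes2}$ and the pairing $(b\otimes c)\otimes a\mapsto p(bac)$. The other triangle composite is then an idempotent of $A^{\otimes2}$, and its image is a dual of $A$.

It remains to show that for every object $T$, the map
$$\Hom(T,A\otimes A)\to\Hom(T\otimes A,A),\qquad s_1\otimes s_2\mapsto(a\mapsto s_1as_2)$$
is bijective. Given $\psi:T\otimes A\to A$, equation \eqref{eq:basis} gives
$$\psi(t\otimes a)=\psi(t\otimes u)\,p(vaw)=\big(\psi(t\otimes u)xv\big)\,a\,(wy),$$
which proves surjectivity. Given $s_1\otimes s_2:T\to A\otimes A$, apply \eqref{eq:basis} to the second factor. Since $p$ takes values in the unit, we find
$$s_1\otimes s_2=s_1\,p(vs_2w)\otimes u=\big(s_1(xv)s_2\big)\,wy\otimes u.$$
The right side only depends on the morphism $a\mapsto s_1as_2$, which proves injectivity.
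\end{proof}

We now introduce the endomorphisms described in the introduction.

\begin{nota}
Take $n$ copies $x_1\otimes y_1,\dots,x_n\otimes y_n$ of $e$. For $\sigma\in\Sigma_n$, define $\theta_\sigma:A\to A$ by
$$\theta_\sigma(a)=a\,x_1x_2\cdots x_n\,y_{\sigma(n)}\cdots y_{\sigma(2)}y_{\sigma(1)}.$$
\end{nota}

\begin{lm}\label{lm:crossing}
We have $\theta_{\id}=\id_A$. If $\sigma\neq\id$, then $\theta_\sigma$ has finite rank.
\end{lm}
\begin{proof}
The first claim follows by applying \eqref{S2} $n$ times, starting in the middle.

Let $\sigma\neq\id$, and let $i$ be minimal with $\sigma(i)\neq i$. Then $j=\sigma(i)$ and $m=\sigma^{-1}(i)$ are both larger than $i$. Apply \eqref{S1} to the $i$th copy of $e$, in order to move $ax_1\cdots x_{i-1}$ from the left of $x_i$ to the right of $y_i=y_{\sigma(m)}$. This gives
$$\theta_\sigma(a)=\alpha\,x_j\,(vaw)\,y_j\,\beta,$$
where, with empty products equal to $1$,
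\begin{align*}
\alpha&=x_i\cdots x_{j-1}, & v&=x_{j+1}\cdots x_n\,y_{\sigma(n)}\cdots y_{\sigma(m)},\\
\beta&=y_{i-1}\cdots y_1, & w&=x_1\cdots x_{i-1}\,y_{\sigma(m-1)}\cdots y_{\sigma(i+1)}.
\end{align*}
These four words only involve the copies of $e$ other than the $j$th. Hence $\theta_\sigma(a)=\alpha\,p(vaw)\,\beta$. As $p$ is central, this equals $(\alpha\beta)\,p(vaw)$.
\end{proof}

\subsection{The Auslander--Goldman theorem}
We combine the two previous sections by means of the following observation.

\begin{lm}\label{lm:relation}
Let $C$ be a moderate $2$-ring, let $A\in C$, and let $e=x\otimes y:\one\to A\otimes A$ be a morphism. There are an element $r=\sum_\sigma c_\sigma\sigma\in\Z[\Sigma_n]$ with $c_{\id}=1$, and an object $L$ with $L\otimes-$ conservative, such that the morphism
$$\sum_\sigma c_\sigma\,(x_1\otimes\dots\otimes x_n)\otimes(y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(n)}):\one\to A^{\otimes n}\otimes A^{\otimes n}$$
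becomes zero after tensoring with $L$.
\end{lm}
\begin{proof}
The compact objects of $C$ form the thick subcategory spanned by any set of compact generators. They are thus all moderate, by Proposition~\ref{prop:thick}.

Let $M$ be compact with $M\otimes-$ conservative, and write $A$ as a filtered colimit of compact objects. Then $M\otimes e:M\to M\otimes A\otimes A$ factors through $M\otimes A\otimes X$, for some map $g:X\to A$ with $X$ compact. Let $r$ be an identity of degree $n$ for $X$, and put $L=M^{\otimes n}$.

After reordering the factors, $L\otimes e^{\otimes n}$ is $(M\otimes e)^{\otimes n}$, which factors through $L\otimes A^{\otimes n}\otimes g^{\otimes n}$. The morphism in the statement is obtained from $e^{\otimes n}$ by letting $r$ act on the last $n$ factors. We conclude because $r\circ g^{\otimes n}=g^{\otimes n}\circ r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
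Apply Lemma~\ref{lm:relation} to a separability idempotent of $A$. The endomorphism $\theta=\sum_\sigma c_\sigma\theta_\sigma$ is obtained from the morphism of that lemma by tensoring with $A$ and multiplying the $2n+1$ factors in a fixed order. Hence $L\otimes\theta=0$. By Lemma~\ref{lm:crossing},
$$\varphi=\id_A-\theta=-\sum_{\sigma\neq\id}c_\sigma\theta_\sigma$$
has finite rank. Since $L\otimes\varphi$ is the identity and $L\otimes-$ is conservative, $\varphi$ is invertible. We conclude by Proposition~\ref{prop:criterion}, applied in $\ho(C)$.
\end{proof}

\subsection{Degrees}
We conclude with a finiteness property of the center. Let $Z$ be a separable commutative algebra. Let $e_{ij}:\one\to Z^{\otimes n}$ be obtained by placing $x$ in the $i$th factor and $y$ in the $j$th, so that $e_{ii}=1$. By \eqref{S1} and \eqref{S2}, these elements are idempotent.

Let $Z^{[n]}$ be the factor of $Z^{\otimes n}$ cut out by $\kappa_n=\prod_{i\neq j}(1-e_{ij})$. Then $Z^{[n+1]}$ is the complement of the diagonal in $Z^{[n]}\otimes_{Z^{[n-1]}}Z^{[n]}$, so these algebras form Balmer's splitting tower \cite{Balmer}. One says that $Z$ has \emph{finite degree} if $Z^{[n]}=0$ for some $n$. Balmer proved this for compact algebras in several standard categories, and it can fail in general \cite{Gomez}.

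\begin{prop}\label{prop:degree}
Every separable commutative algebra in a moderate $2$-ring has finite degree.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lm:relation}, and compose with the multiplication of $Z^{\otimes n}$. We find that the element $\sum_\sigma c_\sigma\prod_ke_{\sigma(k)k}$ vanishes after tensoring with $L$. Its product with $\kappa_n$ is $\kappa_n$, since $\kappa_n$ annihilates every term with $\sigma\neq\id$. Hence $L\otimes Z^{[n]}=0$, and so $Z^{[n]}=0$.
\end{proof}

Our results do not cover categories which are not known to be moderate. For rational motives, moderation is the Schur-finiteness conjecture \cite{Mazza}. This leaves open the following question.

\begin{ques}
Does the Auslander--Goldman theorem hold in motivic spectra over a field?
\end{ques}

\end{document}
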